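\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\Cu}{\cC_i^{\uparrow}}
\newcommand{\Cd}{\cC_i^{\downarrow}}
\newcommand{\eps}{\epsilon}
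\DeclareMathOperator{\spn}{sp}

\title{Heavy-Traffic Universality of Redundancy Systems\\
with General Job Sizes and Multiple Bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known heavy-traffic limits for redundancy systems with general assignment constraints rest on product-form distributions, and hence on Poisson arrivals and exponential job sizes. We determine the heavy-traffic limit of the stationary distribution for renewal arrivals and general sizes with finite second moments, on an arbitrary compatibility graph. With a single bottleneck, the scaled queue lengths collapse to one exponential random variable. This holds for cancel-on-start and for cancel-on-completion, the latter with arbitrarily dependent replicas. With several bottlenecks, the limit is the stationary distribution of a reflected Brownian motion in a cone determined by a partial order on the bottlenecks. For cancel-on-completion this second result requires a non-degeneracy condition, which holds for independent unbounded replicas and cannot be omitted. For cancel-on-start with Poisson arrivals and a common size distribution, the limit is the Markovian one multiplied by $(1+c_s^2)/2$, where $c_s$ is the coefficient of variation of the sizes.
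\end{abstract}

\noindent\textbf{Keywords:} assignment constraints, redundancy scheduling, general job sizes, heavy-traffic limit, state space collapse, resource pooling, reflected Brownian motion.

\section{Introduction}

In many service systems a job can be handled by only some of the servers, because of skills, location or access to data. Redundancy scheduling places a replica of the job in the queue of every compatible server. The superfluous replicas are removed when the first one enters service (cancel-on-start, c.o.s.) or when the first one finishes (cancel-on-completion, c.o.c.).

Cardinaels, Borst and van Leeuwaarden~\cite{CBL20} showed that the assignment constraints have little effect in heavy traffic. Let $p_S$ be the fraction of jobs of type $S$ and $Q_S$ their stationary number. If a unique set $\mathcal T^*$ of job types becomes critical as the arrival rate $\lambda$ increases to its critical value $\lambda^*$, their Theorem~2 states that
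\begin{equation}\label{eq:source}
\Big(1-\frac{\lambda}{\lambda^*}\Big)(Q_S)_S\xrightarrow{d}
\mathrm{Exp}(1)\Big(\frac{p_S}{p_{\mathcal T^*}}\ind\{S\in\mathcal T^*\}\Big)_S,
\qquad p_{\mathcal T^*}=\sum_{S\in\mathcal T^*}p_S .
\end{equation}
Their proof starts from product-form distributions~\cite{Gardner16,Ayesta18}. These require Poisson arrivals, exponential sizes and, for c.o.c., independent replicas.

We ask what remains of~\eqref{eq:source} without these assumptions. The question is hardest for c.o.c. With non-exponential replicas, the capacity that a job consumes depends on how long its replicas run side by side. The work brought by a job thus depends on the state of the system, and no general formula is known even for $\lambda^*$~\cite{Anton21}.

\paragraph{Related literature.}
The strongest extension of~\eqref{eq:source} that we know of is due to the same authors~\cite{CBL24}. They allow several critical sets, so that complete resource pooling fails, and describe the limit by mixtures of linear combinations of exponential variables. The decomposition into ordered components goes back to Af\`eche et al.~\cite{Afeche22} and Hillas et al.~\cite{Hillas23}, who compute limiting mean waiting times. All three papers concern the Markovian model and use its product form.

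For general sizes, Atar et al.~\cite{Atar19} obtain process-level limits for c.o.s.\ in power-of-$d$ settings. On general graphs, Foss and Chernova~\cite{FC98} study stability and Nov et al.~\cite{Nov16} study fluid models. Work on c.o.c.\ with general sizes has concentrated on stability~\cite{Anton21} and on many-server limits; see Stolyar~\cite{Stolyar21}, who also works with the workload dynamics used below. We are not aware of an earlier stationary heavy-traffic limit on a general compatibility graph with non-exponential sizes, for either mechanism.

\paragraph{Main contributions.}
Theorem~\ref{th:one} extends~\eqref{eq:source} to renewal arrivals and general sizes. Under c.o.c., the run times of the replicas may have any joint distribution. Only second moments are assumed, and these are needed already for one server. Theorem~\ref{th:general} also removes the assumption of a single bottleneck. For c.o.c.\ it uses one condition on the supports of the run times, and we show by example that the conclusion can fail without it. Corollary~\ref{cor:explicit} gives the limit in closed form in a class of models that contains the Markovian model of~\cite{CBL20,CBL24}.

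In place of the product form we use a harmonic function for each saturated component, which acts as a nonlinear measure of the work in that component. Several tools are borrowed. The critical rate comes from the saturation rule of Baccelli and Foss~\cite{BF95}. Loss of memory and central limit theorems for monotone homogeneous maps were developed by Mairesse~\cite{Mairesse97} and Merlet~\cite{Merlet07}. Proving state space collapse by a drift bound follows Eryilmaz and Srikant~\cite{ES12}, and passing to the limit in the stationary equation follows Braverman et al.~\cite{BDM17}. Our treatment of corners is a stationary analogue of a boundary property of Reiman and Williams~\cite{RW88}.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} introduces the model and its components, and Section~\ref{sec:results} states the results. The c.o.c.\ mechanism is treated in Section~\ref{sec:proofs}, and Section~\ref{sec:outlook} lists open questions. The appendices contain the changes needed for c.o.s.\ and the proofs of the corollaries.

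\section{Model description and preliminaries}\label{sec:model}

\subsection{Model description}

The servers $\cN=\{1,\dots,N\}$ each work in order of arrival. Job $k\in\mathbb Z$ arrives at time $t_k$ and has a non-empty type $S_k\subseteq\cN$. It is replicated to every server $n\in S_k$, where it would need a run time $B_{k,n}\ge0$. The pairs $(S_k,B_k)$ are i.i.d., and the run times have finite second moments. Put $p_S=\Pp(S_k=S)$ and $\mathcal S=\{S:p_S>0\}$. The interarrival times are $t_{k+1}-t_k=A_k/(N\lambda)$. The $A_k$ are positive, i.i.d.\ and independent of the jobs, with mean $1$ and variance $c_a^2\in(0,\infty)$.

Let $W_{k,n}$ be the time from $t_k$ until server $n$ is free of all jobs that arrived before job $k$. Then
\begin{equation}\label{eq:rec}
W_{k+1}=\big(F_k(W_k)-(t_{k+1}-t_k)\one\big)^+,
\end{equation}
where the map $F_k$ depends on the mechanism.

\emph{Cancel-on-completion.} The joint distribution of the run times is arbitrary and may depend on the type. We only exclude that $\min_{n\in S_k}B_{k,n}=0$ almost surely. Coordinates outside $S_k$ are unchanged, and
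\begin{equation}\label{eq:coc}
F_k(v)_n=\max\Big\{v_n,\ \min_{m\in S_k}(v_m+B_{k,m})\Big\},\qquad n\in S_k .
\end{equation}

\emph{Cancel-on-start.} Server $n$ has speed $\mu_n>0$, and $B_{k,n}=X_k/\mu_n$. Here $X_k$ is the size of the one replica that is executed. Its distribution may depend on the type $S$, and has mean $\beta_S>0$. The map $F_k$ adds $B_{k,n}$ to one coordinate $n\in S_k$ at which $v_n$ is smallest. Ties are broken by any non-anticipating rule, for instance in favor of the longest idle server.

A \emph{stationary regime} is a solution of~\eqref{eq:rec} that is jointly stationary with the input, and in which $(S_l,B_l,A_l)_{l\ge k}$ is independent of $W_k$ and the earlier history. The results hold for any choice of stationary regimes. In the theorems, $W_n$ and $Q_S$ denote the workload of server $n$ and the number of type-$S$ jobs at an arbitrary time in such a regime.

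\subsection{Critical arrival rate and components}\label{sec:comp}

For disjoint sets $T,U\subseteq\cN$ with $T\ne\emptyset$, the \emph{subsystem} $(T|U)$ has server set $T$. It keeps the jobs whose type meets $T$ and is contained in $T\cup U$, and of these it keeps only the replicas in $T$. All other jobs act as the identity. This is what the servers in $T$ experience when those in $U$ have far larger workloads and the remaining ones have far smaller workloads.

Under c.o.c., the maps~\eqref{eq:coc} are \emph{topical}: they are monotone and commute with the addition of a constant to all coordinates. Write $F^k=F_{k-1}\circ\dots\circ F_0$ for the maps of a subsystem, and put $\oZ_k(T|U)=\max F^k(0)$ and $\uZ_k(T|U)=\min F^k(0)$. The subadditive ergodic theorem gives constants
\[
\og(T|U)=\lim_{k\to\infty}\frac{\oZ_k(T|U)}{k},\qquad
\ug(T|U)=\lim_{k\to\infty}\frac{\uZ_k(T|U)}{k},
\]
with convergence almost surely and in mean.

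Under c.o.s., let $b(T|U)$ be the sum of $p_S\beta_S$ over the types kept in $(T|U)$, let $\mu(T)=\sum_{n\in T}\mu_n$, and define
\begin{equation}\label{eq:gammacos}
\og(T|U)=\max_{\emptyset\ne T'\subseteq T}\frac{b(T'|U)}{\mu(T')} .
\end{equation}

In both cases the critical arrival rate is $\lambda^*=1/(N\og(\cN|\emptyset))$. For $\lambda<\lambda^*$ a stationary regime exists under c.o.c.\ by the saturation rule~\cite{BF95}. For c.o.s., see~\cite{FC98} and the end of Appendix~\ref{app:cos}. \emph{We choose the unit of time so that $\og(\cN|\emptyset)=1$}, and we put $\eps=\lambda^*/\lambda-1$. The interarrival times are then $(1+\eps)A_k$, and $\eps\sim1-\lambda/\lambda^*$ as $\lambda\uparrow\lambda^*$.

\begin{definition}[Components]\label{def:comp}
Start with $U_0=\emptyset$. As long as possible, choose an inclusion-minimal non-empty set $\cC_i\subseteq\cN\setminus U_{i-1}$ with $\og(\cC_i|U_{i-1})\ge1$, and put $U_i=U_{i-1}\cup\cC_i$. The resulting sets $\cC_1,\dots,\cC_K$ are the critical components, or bottlenecks. The remaining servers form the possibly empty set $\cC_{K+1}$.
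\end{definition}

We fix any such sequence of choices. Write $\iota(n)=i$ for $n\in\cC_i$, and call $\iota(S)=\max_{n\in S}\iota(n)$ the \emph{home} of type $S$. Let $q_i$ be the fraction of jobs with home $i$. The \emph{free system} of component $i$ is $(\cC_i|U_{i-1})$. It keeps exactly the jobs with home $i$.

For $i<j\le K+1$, write $i\to j$ if $j=K+1$ or if some type with home $j$ meets $\cC_i$. Let $\succ$ be the transitive closure of this relation. With the convention $y_{K+1}=0$, define
\[
\cK=\{y\in\R^K: y_i\ge y_j\text{ whenever }i\to j\}.
\]
The facets $\cK_{ij}=\cK\cap\{y_i=y_j\}$ of this cone correspond to the \emph{covers}, that is, the pairs $i\succ j$ for which no $l$ satisfies $i\succ l\succ j$.

We also need a variance $\sigma_i^2$ for each $i\le K$. Under c.o.s.\ it is the variance of $X_k\ind\{\iota(S_k)=i\}/\mu(\cC_i)$. Under c.o.c.\ it is defined by
\begin{equation}\label{eq:clt}
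k^{-1/2}\big(\oZ_k(\cC_i|U_{i-1})-k\big)\xrightarrow{d}\mathrm{Normal}(0,\sigma_i^2),
\end{equation}
a limit that we establish in Lemma~\ref{lem:var} under the hypotheses of the theorems. Define the matrix $\Gamma$ by
\begin{equation}\label{eq:Gamma}
\Gamma_{ii}=c_a^2+\sigma_i^2,\qquad \Gamma_{ij}=c_a^2-1\quad(i\ne j).
\end{equation}

\subsection{Reflected Brownian motion}

Let $\boldsymbol e_1,\dots,\boldsymbol e_K$ be the unit vectors, and put $\boldsymbol e_{K+1}=0$. The facet $\cK_{ij}$ has inward normal $\boldsymbol n_{ij}=\boldsymbol e_i-\boldsymbol e_j$. Suppose that a vector $\boldsymbol r_{ij}$ is given for each cover, and that $\Gamma$ is positive definite. A semimartingale reflected Brownian motion (SRBM) in $\cK$ is a $\cK$-valued process of the form $\zeta(t)+\sum\boldsymbol r_{ij}\ell_{ij}(t)$. Here $\zeta$ is a Brownian motion with drift $-\one$ and covariance $\Gamma$. Each $\ell_{ij}$ is adapted, continuous and non-decreasing, starts at $0$, and increases only when the process is in $\cK_{ij}$. Write
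\[
\cL f=\tfrac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_jf-\one\cdot\nabla f .
\]

\begin{proposition}[\cite{DW95,KR14,KR17}]\label{prop:srbm}
Suppose that for every non-empty set $I$ of covers,
\begin{itemize}
\item[(a)] some positive linear combination of $(\boldsymbol r_e)_{e\in I}$ has positive inner product with every $\boldsymbol n_e$, $e\in I$;
\item[(b)] some positive linear combination of $(\boldsymbol n_e)_{e\in I}$ has positive inner product with every $\boldsymbol r_e$, $e\in I$.
\end{itemize}
Then the SRBM exists and is unique in law from every starting point, and it has at most one stationary distribution. A probability measure $\pi$ on $\cK$ with $\pi(\partial\cK)=0$ is stationary if and only if $\int\cL f\,d\pi\le0$ for all $f\in C_c^2(\R^K)$ such that $\boldsymbol r_{ij}\cdot\nabla f\ge0$ on each facet $\cK_{ij}$.
\end{proposition}

Existence and uniqueness in law are due to Dai and Williams~\cite[Theorem~1.3]{DW95}. By (b), the exceptional boundary set $\mathcal V$ of Kang and Ramanan is empty. Their weak solutions are then SRBMs, and their submartingale problem is well posed~\cite{KR17}. The characterization of $\pi$ is the polyhedral case of the main result of~\cite{KR14}. Uniqueness of the stationary distribution is standard. A stationary distribution does not charge the boundary, so by comparison with Brownian motion killed at $\partial\cK$ it dominates a measure equivalent to Lebesgue measure on $\cK$. Hence no two stationary distributions are mutually singular, and there is at most one.

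\section{Main results}\label{sec:results}

\subsection{Heavy-traffic regime with a single bottleneck}

\begin{theorem}\label{th:one}
If $K=1$, then under both mechanisms, as $\lambda\uparrow\lambda^*$,
\[
\Big(1-\frac{\lambda}{\lambda^*}\Big)(Q_S)_{S\in\mathcal S}\xrightarrow{d}
\frac{c_a^2+\sigma_1^2}{2}\,\mathrm{Exp}(1)\,\big(p_S\,\ind\{S\subseteq\cC_1\}\big)_{S\in\mathcal S}.
\]
\end{theorem}

In the Markovian model, $K=1$ means that the critical set $\mathcal T^*$ of job types is unique. There $c_a^2=1$ and $\sigma_1^2=2/p_{\mathcal T^*}-1$ (Appendix~\ref{app:cor}), so Theorem~\ref{th:one} reduces to~\eqref{eq:source}. In general, the distributions affect the critical rate, the location of the bottleneck and one scalar factor. They affect neither the exponential shape of the limit nor the proportions of the critical job types.

\subsection{Heavy-traffic regime with any number of bottlenecks}

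For c.o.c.\ with $K\ge2$ we require that every replica can make up any head start of the others.

\begin{assumption}\label{as:nd}
For all $S\in\mathcal S$, $n\in S$ and $x>0$,
\[
\Pp\big(B_{k,n}>x,\ \ B_{k,m}>B_{k,n}+x\text{ for all }m\in S\setminus\{n\}\ \big|\ S_k=S\big)>0 .
\]
\end{assumption}

This holds if the run times of each type are independent and unbounded. It continues to hold if such run times are multiplied by a common independent positive factor.

\begin{theorem}\label{th:general}
Consider the c.o.s.\ mechanism, or the c.o.c.\ mechanism with either $K=1$ or Assumption~\ref{as:nd}. Then $\Gamma$ is positive definite, and there are constants $\theta_{ij}\in(0,\infty)$ for which the following holds. The SRBM in $\cK$ with reflection directions $\boldsymbol r_{ij}=\boldsymbol e_i-\theta_{ij}\boldsymbol e_j$ has a unique stationary distribution. If $Y$ has this distribution and $Y_{K+1}=0$, then as $\lambda\uparrow\lambda^*$,
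\[
\Big(1-\frac{\lambda}{\lambda^*}\Big)\big((W_n)_{n\in\cN},(Q_S)_{S\in\mathcal S}\big)\xrightarrow{d}
\big((Y_{\iota(n)})_{n\in\cN},(p_SY_{\iota(S)})_{S\in\mathcal S}\big).
\]
With the same scaling, the waiting time and the sojourn time of a type-$S$ job converge in distribution to $Y_{\iota(S)}$. All these limits hold for the means as well. Under c.o.s., $\theta_{ij}=\mu(\cC_i)/\mu(\cC_j)$ for $j\le K$.
\end{theorem}

The reflection has a direct meaning. When the workload of component $j$ reaches that of a component $i$ above it, servers of $\cC_i$ start working on jobs with home $j$. This raises $y_i$ and lowers $y_j$, and $\theta_{ij}$ is the ratio of the second effect to the first. Under c.o.c.\ this ratio is determined by the saturated system formed by the two components; see~\eqref{eq:theta}.

\subsection{Special cases and discussion}

\begin{corollary}\label{cor:explicit}
Let arrivals be Poisson. Consider c.o.s.\ with a size distribution that is the same for all types and has squared coefficient of variation $c_s^2$. Then $Y$ has density proportional to
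\begin{equation}\label{eq:gibbs}
\exp\Big(-\frac{2}{1+c_s^2}\sum_{i=1}^Kq_iy_i\Big),\qquad y\in\cK .
\end{equation}
The same holds with $c_s^2=1$ for c.o.c.\ with independent exponential run times of rates $\mu_n$.
\end{corollary}

Thus under c.o.s.\ the entire multi-dimensional limit depends on the size distribution, for a given mean, only through the factor $(1+c_s^2)/2$. Given the order of the coordinates, the successive gaps under~\eqref{eq:gibbs} are independent and exponential. For $c_s^2=1$ this yields the mixtures found in~\cite{CBL24}.

Under c.o.c.\ the components are defined through growth rates that are rarely explicit. Symmetry can make their computation unnecessary.

\begin{corollary}\label{cor:sym}
Consider c.o.c.\ under Assumption~\ref{as:nd}. Suppose that the compatibility graph is connected, and that the law of $(S_k,B_k)$ is invariant under a transitive group of permutations of the servers. Then $K=1$ and $\cC_1=\cN$. In particular, Theorem~\ref{th:one} applies to the power-of-$d$ policy with $d\ge2$ and i.i.d.\ unbounded run times.
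\end{corollary}

\paragraph{Sharpness of the hypotheses.}
The second moment cannot be dispensed with. For $N=1$, Poisson arrivals and sizes of infinite variance, the Pollaczek--Khinchine formula shows that the scaled workload tends to infinity in probability.

Assumption~\ref{as:nd} cannot be omitted from Theorem~\ref{th:general}. Take c.o.c.\ with Poisson arrivals, two equally likely types $\{1,2\}$ and $\{2,3\}$, and all run times equal to $2$. Up to symmetry, the components are $\cC_1=\{1,2\}$ and $\cC_2=\{3\}$. The relation $W_2=\max\{W_1,W_3\}$ holds in the empty system and is preserved by~\eqref{eq:rec}. Under this relation, $W_1$ and $W_3$ are the workloads of two independent M/D/1 queues. Hence $\eps(W_2-W_1)=\eps(W_3-W_1)^+$ does not tend to zero, although servers $1$ and $2$ lie in the same component.

\section{Proofs}\label{sec:proofs}

Theorem~\ref{th:one} is the case $K=1$ of Theorem~\ref{th:general}, because reflected Brownian motion on $[0,\infty)$ with drift $-1$ has an exponential stationary distribution with mean $\Gamma_{11}/2$. In this section we prove Theorem~\ref{th:general} for c.o.c. Throughout, $K=1$ or Assumption~\ref{as:nd} holds. We take $0<\eps\le1$, and $C$ denotes constants that do not depend on $\eps$. For a block length $L$, put
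\[
\Xi_k=1+\max_{n\in S_k}B_{k,n}+2A_k,\qquad \Lambda=2\sum_{k=0}^{L-1}\Xi_k .
\]

\subsection{Saturated subsystems}

The \emph{span} of a vector is $\spn(v)=\max v-\min v$, and its \emph{shape} is its class modulo $\R\one$. Topical maps are $1$-Lipschitz in the maximum norm, so the shapes of $F^k(v)$ form a Feller Markov chain. A subsystem is \emph{connected} if its servers are connected through the types that it keeps. Sending the coordinates in $T\setminus T'$ to $-\infty$ or to $+\infty$ gives, for $\emptyset\ne T'\subseteq T$,
\begin{equation}\label{eq:mono}
F^{(T'|U)}(v_{T'})\le F^{(T|U)}(v)_{T'}\le F^{(T'|U\cup(T\setminus T'))}(v_{T'}).
\end{equation}
Therefore
\begin{equation}\label{eq:monorate}
\og(T'|U)\le\og(T|U),\qquad \ug\big(T'|U\cup(T\setminus T')\big)\ge\ug(T|U).
\end{equation}

We also use the following \emph{separation property}. Suppose that $T=T^+\cup T^-$ and $\min_{T^+}v-\max_{T^-}v>\Lambda$. Job $k$ raises a coordinate by at most $\Xi_k$. So during the next $L$ jobs, every job with a replica in $T^-$ is completed before any of its replicas in $T^+$ starts. Thus $T^+$ evolves as $(T^+|U)$, and $T^-$ evolves as $(T^-|U\cup T^+)$.

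\begin{lemma}\label{lem:harm}
For every subsystem and each $\gamma\in\{\og,\ug\}$ there is a real topical function $h$ with $h(0)=0$ and $\E h(F_0(v))=h(v)+\gamma$ for all $v$. We call such a function harmonic with rate $\gamma$.
\end{lemma}

\begin{proof}
Let $g_k(v)=\E\max F^k(v)$ and $h^{(m)}=m^{-1}\sum_{k<m}(g_k-g_k(0))$. These averages are topical and vanish at $0$. Moreover,
\[
\E h^{(m)}(F_0(v))-h^{(m)}(v)=\frac{g_m(v)-g_0(v)}{m}\to\og .
\]
By the Arzel\`a--Ascoli theorem a subsequence converges pointwise, and dominated convergence gives the claim. For $\ug$, use the minimum.
\end{proof}

Call a subsystem \emph{pooled} if it is connected, $\og=\ug$, and its shape chain has an invariant probability measure $\varpi$. The common value $\gamma$ is its \emph{rate}. For every real topical function $g$ we then have
\begin{equation}\label{eq:rate}
\int\E[g(F_0(v))-g(v)]\,\varpi(dv)=\gamma .
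\end{equation}
Indeed, $(g(F^k(v))-g(v))/k$ tends to $\gamma$, is bounded in absolute value by $k^{-1}\sum_{l<k}\Xi_l$, and has the left side of~\eqref{eq:rate} as its mean under $\varpi$.

\begin{lemma}\label{lem:pool}
If the first inequality in~\eqref{eq:monorate} is strict for all $\emptyset\ne T'\subsetneq T$, then $(T|U)$ is pooled. The same holds for the second inequality.
\end{lemma}

\begin{proof}
We treat the first case. The second follows by interchanging maxima and minima. We may assume $|T|\ge2$. If the subsystem were disconnected, one of its parts would attain $\og=\og(T|U)$. So it is connected.

Put $a_L=\max_{\emptyset\ne T'\subsetneq T}\E\oZ_L(T'|U)$, so that $\lim a_L/L<\og$. Every vector $v$ has a gap of length at least $\spn(v)/N$ between consecutive coordinates. The separation property therefore gives
\[
\E\max F^L(v)-\max v\le a_L+o(1)\qquad\text{as }\spn(v)\to\infty .
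\]
If $\ug<\og$, then $\spn(F^k(0))\to\infty$ almost surely, and this bound gives $\og\le a_L/L$ for every $L$. This is impossible, so $\ug=\og$.

Now choose $L$ with $a_L\le\E\uZ_L(T|U)-2$. Since $\min F^L(v)\ge\min v+\uZ_L(T|U)$, the span has $L$-step drift at most $-1$ outside a compact set of shapes, and bounded drift on it. A Feller chain with this property has an invariant probability measure~\cite[Chapter~12]{MT}.
\end{proof}

\begin{lemma}\label{lem:memory}
Under Assumption~\ref{as:nd}, every harmonic function of a connected subsystem is strictly increasing in each coordinate. Moreover, the shape chain is $\psi$-irreducible and bounded sets of shapes are small, in the sense of~\cite{MT}.
\end{lemma}

\begin{proof}
The case of one server is trivial. Otherwise fix a server $n$ and $r>0$. Choose types $S^0,\dots,S^{m-1}$, restricted to the subsystem, that cover its servers. By connectivity we can do this so that there are servers $n_k\in S^k$ with $n_0=n$ and $n_k\in S^0\cup\dots\cup S^{k-1}$ for $k\ge1$. Consider the event that each job $k<m$ has type $S^k$ and satisfies the inequalities of Assumption~\ref{as:nd} for server $n_k$ and $x=r+\sum_{l<k}\Xi_l$. It has probability $\alpha>0$.

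On this event, if $\spn(v)\le r$, job $k$ is completed by server $n_k$, and all coordinates in $S^k$ are set to its completion time. By induction, $F^m(v)-v_n\one$ does not depend on $v$. Hence bounded sets of shapes are small. Also, let $v'$ be obtained by adding $t>0$ to $v_n$, and take $r$ larger than both spans. Then
\[
h(v')-h(v)=\E[h(F^m(v'))-h(F^m(v))]\ge\alpha t .
\]

Finally, there are $0<x_0<x_1$ such that each type has all its run times in $[x_0,x_1]$ with positive probability. Apply such jobs repeatedly, each time with a replica at a currently lowest server. The minimum tends to infinity, and no coordinate is raised above the current minimum plus $x_1$. So the small set $\{\spn\le x_1\}$ is accessible from every state, which gives irreducibility.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\cA$ be a pooled subsystem with rate $\gamma$. Let $\cB$ be a subsystem whose server set $T$ is contained in that of $\cA$.
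\begin{itemize}
\item[(a)] If every type of $\cB$ is kept in $\cA$ with the same replicas, then $\gamma\ge\og(\cB)$.
\item[(b)] If every type of $\cA$ that meets $T$ is kept in $\cB$, then $\gamma\le\ug(\cB)$.
\end{itemize}
Suppose in addition that Assumption~\ref{as:nd} holds and $\cB$ is connected. Then (a) is strict if $\cA$ keeps a further type that meets $T$. Likewise, (b) is strict if some type of $\cB$ is absent from $\cA$, or has a replica in $\cA$ outside $T$.
\end{lemma}

\begin{proof}
In case (a) we have $F_0^{\cA}(v)_T\ge F_0^{\cB}(v_T)$, and in case (b) the reverse inequality. Apply a harmonic function $h$ of $\cB$, with rate $\og(\cB)$ or $\ug(\cB)$ respectively, and use~\eqref{eq:rate} with $g(v)=h(v_T)$.

Under the additional hypotheses, the two vectors differ with positive probability for every $v$. To see this, apply Assumption~\ref{as:nd} with $x>\spn(v)$ to the type in question, taking for $n$ a server of $\cA$ outside $T$ if the type has one. By Lemma~\ref{lem:memory}, the inequality for the integrand in~\eqref{eq:rate} is then strict for every $v$.
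\end{proof}

For $i\le K$ put $\Cu=\bigcup_{l\succeq i}\cC_l$ and $\Cd=\bigcup_{l\preceq i}\cC_l$. The latter set includes $\cC_{K+1}$. A type with home $l\succeq i$ is contained in $\Cu$, and a type that meets $\Cd$ has its home $l\preceq i$.

\begin{proposition}\label{prop:structure}
For each $i\le K$, the free system of $\cC_i$ is pooled with rate $1$. Moreover, for non-empty sets $T$:
\begin{itemize}
\item[(a)] if $T\subseteq\Cu$, then $\ug(T|\Cu\setminus T)\ge1$, with strict inequality if $T\cap\cC_i=\emptyset$;
\item[(b)] if $T\subseteq\Cd$, then $\og(T|\cN\setminus\Cd)\le1$, with strict inequality if $T\not\supseteq\cC_i$.
\end{itemize}
\end{proposition}

\begin{proof}
By minimality and Lemma~\ref{lem:pool}, the free system of $\cC_l$ is pooled with some rate $\gamma_l\ge1$. If $K=1$, then $\gamma_1=1$ and (a) both follow from~\eqref{eq:monorate}.

Let $K\ge2$, so that Assumption~\ref{as:nd} holds. We first note that
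\begin{equation}\label{eq:proper}
\ug(T|U_l\setminus T)>\gamma_l\qquad\text{for }\emptyset\ne T\subsetneq\cC_l,\ l\le K .
\end{equation}
Indeed, the left side is attained by a connected part $\cB=(T'|U_l\setminus T')$ with $T'\subseteq T$. The free system $\cA$ of $\cC_l$ is connected, so one of its types meets both $T'$ and $\cC_l\setminus T'$. The strict form of Lemma~\ref{lem:compare}(b) gives~\eqref{eq:proper}.

Suppose that $T\subseteq\Cu$ and $\gamma:=\ug(T|\Cu\setminus T)\le1$. We claim that $T\supseteq\cC_i$ and $\gamma=\gamma_i=1$. Take a minimal non-empty $T'\subseteq T$ with $\ug(T'|\Cu\setminus T')=\gamma$. By Lemma~\ref{lem:pool}, the subsystem $\cA=(T'|\Cu\setminus T')$ is pooled. Let $l$ be the smallest index for which $T_l=T'\cap\cC_l$ is non-empty. Every type of $\cB=(T_l|U_l\setminus T_l)$ has home $l$, and is kept in $\cA$ with the same replicas. Lemma~\ref{lem:compare}(a) and~\eqref{eq:proper} thus force $T_l=\cC_l$ and $\gamma=\gamma_l=1$. If $l\ne i$, there is a $j$ with $l\to j\succeq i$. Then $\cA$ keeps a type with home $j$ that meets $\cC_l$, and the strict form of the lemma gives $\gamma>1$. Hence $l=i$, which proves the claim.

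The claim implies (a). It applies to $T=\Cu$, because $\ug(\Cu|\emptyset)\le\og(\cN|\emptyset)=1$. So $\gamma_i=1$ for all $i\le K$.

For (b), let $K$ be arbitrary. Suppose that $T\subseteq\Cd$ and $\gamma:=\og(T|\cN\setminus\Cd)\ge1$. Take a minimal non-empty $T'\subseteq T$ with the same value, so that $\cA=(T'|\cN\setminus\Cd)$ is pooled. Let $l$ be the largest index for which $T_l=T'\cap\cC_l$ is non-empty. A type of $\cA$ that meets $T_l$ has its home component inside $\Cd$, and meets this component only in $T'$. Its home is therefore $l$, and it is kept in $\cB=(T_l|U_{l-1})$. Lemma~\ref{lem:compare}(b) gives $\og(\cB)\ge\gamma\ge1$. By Definition~\ref{def:comp} this forces $l\le K$ and $T_l=\cC_l$, and hence $\gamma=1$. If $l\ne i$, then $K\ge2$ and there is a $j$ with $i\succeq j\to l$. A type with home $l$ that meets $\cC_j$ is either absent from $\cA$ or has a replica there outside $\cC_l$. The strict form of the lemma gives $\gamma<1$. Hence $l=i$ and $T\supseteq\cC_i$.
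\end{proof}

From now on, $h_i$ is a fixed harmonic function of the free system of $\cC_i$. We regard it as a function of the coordinates in $\cC_i$. Let $F_0^{(i)}$ be the map of job $0$ in this system, and put
\[
s_i(v)=\E\big(h_i(F_0^{(i)}(v))-h_i(v)\big)^2 .
\]
This is a bounded continuous function of the shape.

\begin{lemma}\label{lem:var}
The limit~\eqref{eq:clt} holds, and $\int s_i\,d\varpi=1+\sigma_i^2$ for every invariant probability measure $\varpi$ of the free shape chain. The matrix $\Gamma$ is positive definite.
\end{lemma}

\begin{proof}
Let $\varpi$ be ergodic, and let $v$ have a shape with law $\varpi$. In the free system, $h_i(F^k(v))-h_i(v)-k$ is a martingale with stationary ergodic increments of variance $\int s_i\,d\varpi-1$. It therefore obeys the central limit theorem~\cite{HH80}. It differs from $\oZ_k-k$ by at most $\spn(F^k(v))+\spn(v)$, which is tight. This proves~\eqref{eq:clt}, and shows that $\int s_i\,d\varpi$ is the same for all ergodic $\varpi$. The ergodic decomposition extends this to all invariant $\varpi$.

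The increment of $h_i$ has mean $1$ and vanishes unless the job has home $i$. Hence $1+\sigma_i^2\ge1/q_i$, and the Cauchy--Schwarz inequality gives $\sum_i(1+\sigma_i^2)z_i^2\ge(\sum_iz_i)^2$. It follows that
\[
z^{\top}\Gamma z=\sum_i(1+\sigma_i^2)z_i^2+(c_a^2-1)\Big(\sum_iz_i\Big)^2
\]
is positive for $z\ne0$, whether or not $\sum_iz_i=0$.
\end{proof}

\subsection{State space collapse}

We return to a stationary regime. Let $\cF$ be the history up to and including $W_0$. We repeatedly use that if two identically distributed random variables have an integrable difference, then this difference has mean zero.

\begin{lemma}\label{lem:drift}
Let $\Psi$ be $\cF$-measurable, and let $\Psi'$ have the same law. Suppose that $|\Psi'-\Psi|\le\Lambda$, where $\Lambda$ is integrable and independent of $\cF$. Suppose also that $\E[\Psi'-\Psi\mid\cF]\le-1$ outside an event $\cE\in\cF$. Then for all real $z$,
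\[
\Pp(\Psi>z)\le(1+\E\Lambda)\,\Pp(\cE,\Psi>z)+\E(\Lambda-|\Psi-z|)^+ .
\]
\end{lemma}

\begin{proof}
Take expectations in
$(\Psi'-z)^+-(\Psi-z)^+\le\ind\{\Psi>z\}(\Psi'-\Psi)+(\Lambda-|\Psi-z|)^+$.
\end{proof}

Define
\[
G_i(w)=\max_{\Cd}w-\min_{\Cu}w\quad(i\le K),\qquad G_{K+1}(w)=\max_{\cC_{K+1}}w,
\]
where an empty maximum is $0$. Put $G=\max_lG_l(W_0)$ and $H_i=h_i(W_0)$, with $H_{K+1}=0$. Since $h_i$ lies between the smallest and the largest coordinate in $\cC_i$,
\begin{equation}\label{eq:G}
|W_{0,n}-H_{\iota(n)}|\le G\quad(n\in\cN),\qquad H_j\le H_i+G\quad(i\succ j).
\end{equation}

\begin{proposition}\label{prop:ssc}
There are $L$ and $r_0$, independent of $\eps$, such that for all $l\le K+1$,
\begin{equation}\label{eq:Gdrift}
\E[G_l(W_L)-G_l(W_0)\mid\cF]\le-2\qquad\text{on }\{G_l(W_0)>r_0\}.
\end{equation}
The variables $G$ are uniformly integrable over $0<\eps\le1$.
\end{proposition}

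\begin{proof}
Take $t_0=0$. The vectors $\hat W_k=W_k+t_k\one$ satisfy $\hat W_{k+1}=F_k(\hat W_k)\vee t_{k+1}\one$, and each coordinate increases by at most $\Xi_k$ in step $k$.

Let $i\le K$. Between $\min_{\Cu}W_0$ and $\max_{\Cd}W_0$ there is an open interval of length at least $G_i(W_0)/N$ that contains no workload. Let $T^+$ and $T^-$ be the servers above and below it. If its length exceeds $\Lambda$, the separation property holds for $L$ steps. During these steps no server in $T^+$ becomes idle, and idleness only raises the coordinates in $T^-$. By~\eqref{eq:mono} and monotonicity in the set of jobs kept,
\[
G_i(W_L)-G_i(W_0)\le\oZ_L\big(T^+\cap\Cd\,\big|\,\cN\setminus\Cd\big)-\uZ_L\big(T^-\cap\Cu\,\big|\,\Cu\setminus T^-\big).
\]
Either $T^+\not\supseteq\cC_i$ or $T^-\cap\cC_i=\emptyset$. By Proposition~\ref{prop:structure}, for large $L$ the right side has mean at most $-3$, for each of the finitely many splits. Both sides are bounded by $\Lambda$ in absolute value, so the event $\{\Lambda\ge G_i(W_0)/N\}$ contributes $o(1)$ as $G_i(W_0)\to\infty$. This gives~\eqref{eq:Gdrift} for $l\le K$.

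If $G_{K+1}(W_0)>\Lambda$, then $G_{K+1}(W_L)-G_{K+1}(W_0)\le\oZ_L(\cC_{K+1}|U_K)-t_L$ by~\eqref{eq:mono}. Since $\og(\cC_{K+1}|U_K)<1$, the same argument applies.

Now apply Lemma~\ref{lem:drift} to $\Psi=G_l(W_0)$, and integrate over $z\ge b$ for some $b\ge r_0$. This gives
\[
\E(\Psi-b)^+\le\E[\Lambda^2;\Psi+\Lambda>b].
\]
Taking $b=r_0$ bounds $\E\Psi$ uniformly in $\eps$. The right side therefore tends to $0$ as $b\to\infty$, uniformly in $\eps$.
\end{proof}

\subsection{Interaction between the components}\label{sec:interaction}

We drop the index $0$, and use a prime for values at time $1$. For $i\le K$ let $\delta_i=h_i(F^{(i)}(W))-H_i$ be the increment in the free system. It is non-negative, vanishes unless $\iota(S)=i$, and has conditional mean $1$. Define
\begin{align*}
d_i&=\ind\{\iota(S)=i\}\big(H_i+\delta_i-h_i(F(W))\big),\\
u_i&=\ind\{\iota(S)\ne i\}\big(h_i(F(W))-H_i\big)+h_i(W')-h_i\big(F(W)-(1+\eps)A\one\big).
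\end{align*}
Thus $d_i$ measures the help that component $i$ receives, and $u_i$ measures the help that it gives together with its idleness. By monotonicity, $\delta_i$, $d_i$ and $u_i$ lie in $[0,\Xi]$. With $\xi_i=\delta_i-1-(1+\eps)(A-1)$ we have
\begin{equation}\label{eq:decomp}
H'-H=\xi-\eps\one+u-d,\qquad \E[\xi\mid\cF]=0,\qquad \E u_i=\eps+\E d_i,
\end{equation}
where the last identity follows from stationarity. Put $\rho=\sum_i\E(u_i+d_i)$, so that $\rho\ge\eps$. Our aim is to show that $\rho=O(\eps)$.

For $i\to j$ let $D_{ij}=H_i-H_j$, and define the \emph{contact event}
\[
\cE_{ij}=\{|D_{ij}|\le2G+\Xi\}.
\]
If it fails, then by~\eqref{eq:G} every workload in $\cC_i$ exceeds $\Xi$, and exceeds every workload in $\cC_j$ by more than $\Xi$. Replicas in $\cC_i$ of a job with home $j$ then play no role, and no server in $\cC_i$ becomes idle. Consequently
\begin{equation}\label{eq:local}
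\{u_i>0\}\subseteq\bigcup_{j:\,i\to j}\cE_{ij},\qquad \{d_j>0\}\subseteq\bigcup_{i:\,i\to j}\cE_{ij}.
\end{equation}
If no contact event occurs, the shape of each critical component moves as in its free system.

\begin{lemma}\label{lem:occ}
For $i\to j$ and $r\ge0$, we have $\Pp(|D_{ij}|\le r)\le C(1+r)\rho$.
\end{lemma}

\begin{proof}
Write $D=D_{ij}$ and $\eta=\xi_i-\xi_j$, with $\xi_{K+1}=0$. Let $c_0=\E|A-1|\in(0,2)$. Then $\E[|\eta|\mid\cF]\ge c_0$. For $j\le K$ this holds because $|\eta|=\delta_i+\delta_j$, and for $j=K+1$ it follows from Jensen's inequality.

For any $z$, stationarity of $|D-z|$ and~\eqref{eq:decomp} give $\E[|D-z+\eta|-|D-z|]\le2\rho$. The conditional mean of the expression in brackets is non-negative, and it is at least $c_0-2|D-z|$. Hence $\Pp(|D-z|\le c_0/4)\le4\rho/c_0$. Now cover $[-r,r]$ by such intervals.
\end{proof}

\begin{lemma}\label{lem:remote}
There is a function $\kappa$, independent of $\eps$ and with $\kappa(r)\to0$ as $r\to\infty$, such that for $i\to j$ and all large $r$,
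\[
\E\big[\Xi;\ \cE_{ij},\ |D_{ij}|+G>r\big]\le\kappa(r)\rho .
\]
\end{lemma}

\begin{proof}
Write $D=D_{ij}$, let $c=1/(8+\E\Lambda)$, and put $\Psi_l=G_l(W)-c|D|$. By~\eqref{eq:Gdrift}, Lemma~\ref{lem:drift} applies to the values of $\Psi_l$ at times $0$ and $L$, with $\cE=\{G_l(W)\le r_0\}$. Averaging over $z\in[b,b+r]$ gives
\begin{equation}\label{eq:avg}
\Pp(\Psi_l>b+r)\le C\,\Pp(\cE,\Psi_l>b)+\E\big[\min\{\Lambda,\Lambda^2/r\};\ \Psi_l>b-\Lambda\big].
\end{equation}
Let $r_1=6\E\Lambda^2$ and $M=\sup_{r\ge r_1}\Pp(\Psi_l>-r)/r$, which is finite. Take $b=-2r$ with $r\ge r_1$. On $\cE\cap\{\Psi_l>-2r\}$ we have $|D|\le(r_0+2r)/c$. Lemma~\ref{lem:occ} and the independence of $\Lambda$ and $\Psi_l$ yield
\[
\Pp(\Psi_l>-r)\le Cr\rho+M\,\E\big[\min\{\Lambda,\Lambda^2/r\}(2r+\Lambda)\big]\le Cr\rho+3M\,\E\Lambda^2 .
\]
Dividing by $r$ gives $M\le C\rho+M/2$, so $M\le 2C\rho$. Next take $b=r\ge r_0$ in~\eqref{eq:avg}. The first term vanishes, and
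\[
\Pp(\Psi_l>2r)\le M\,\E\big[\min\{\Lambda,\Lambda^2/r\}(r_1+\Lambda)\big].
\]
The last expectation tends to $0$ as $r\to\infty$, by dominated convergence.

Consider now the event in the statement. If $|D|\le4G$, then $G>r/5$, and $\Psi_l\ge G/2>r/10$ for some $l$. Otherwise $\cE_{ij}$ implies $|D|\le2\Xi$, and then $\Xi>2r/5$. Since $\Xi$ is independent of $\cF$, Lemma~\ref{lem:occ} bounds the expectation in the statement by
\[
\E\Xi\,\sum_l\Pp(\Psi_l>r/10)+C\rho\,\E[\Xi^2;\Xi>2r/5].
\]
This has the required form.
\end{proof}

\begin{proposition}\label{prop:rho}
As $\eps\to0$ we have $\rho=O(\eps)$. Moreover,
\begin{equation}\label{eq:small}
\E[(u_i+d_i)(G+\Xi)]\to0\quad(i\le K),\qquad \Pp(\cE_{ij})\to0\quad(i\to j).
\end{equation}
\end{proposition}

\begin{proof}
If $K=1$, then $d_1=0$ and $\rho=\eps$. Otherwise Assumption~\ref{as:nd} holds. Let $i\to j\le K$, and suppose that $|D_{ij}|+G\le r$. Take a type with home $j$ that meets $\cC_i$. By~\eqref{eq:G}, all its servers have workload at least $H_j-2G$, while the workloads in $\cC_i$ are at most $H_j+r$. With positive probability the next job has this type and all its run times exceed $3r+1$. It then raises a coordinate in $\cC_i$ by at least $1$. By Lemma~\ref{lem:memory} and compactness of the set of shapes with span at most $2r$, this raises $h_i$ by at least a positive constant depending on $r$. Hence $\Pp(|D_{ij}|+G\le r)\le C_r\E u_i$. With~\eqref{eq:local} and Lemma~\ref{lem:remote} we obtain
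\[
\E d_j\le\sum_{i<j}\big(C_r\,\E\Xi\;\E u_i+\kappa(r)\rho\big).
\]

Suppose that $\eps/\rho\to0$ along some sequence. If $\E u_i=o(\rho)$ for all $i<j$, then $\E d_j=o(\rho)$, because $r$ is arbitrary. By~\eqref{eq:decomp} also $\E u_j=o(\rho)$. Induction on $j$ gives $\rho=o(\rho)$, a contradiction. So $\rho=O(\eps)$.

The variable $(u_i+d_i)(G+\Xi)$ now tends to $0$ in probability. It is bounded by $2\Xi(G+\Xi)$, which is uniformly integrable by Proposition~\ref{prop:ssc} and independence. This gives the first limit in~\eqref{eq:small}. The second follows from Lemma~\ref{lem:occ} and tightness of $G$.
\end{proof}

\begin{lemma}\label{lem:tight}
The vectors $Y^\eps=\eps H$ are uniformly integrable along every sequence $\eps\to0$.
\end{lemma}

\begin{proof}
We use a Lyapunov function that is non-decreasing in every coordinate, and nearly constant in $y_i$ wherever $u_i$ acts. Define $\varphi\ge0$ by
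\[
\varphi(y)^2=\min_{t\in\R}\Big\{t^2+\sum_{i=1}^K\big((2^iy_i-t)^+\big)^2\Big\}.
\]
The minimizer satisfies $t=\sum_i(2^iy_i-t)^+$. Hence $t\ge2^{j-1}y_j$ for all $j$, and $t\le\varphi\le\sqrt2\,t$. Also $\partial_i\varphi^2=2^{i+1}(2^iy_i-t)^+$. For $b\ge0$ put $f=((\varphi-b)^+)^2$. For $y\ge0$ it follows that
\[
\varphi(y)\ge\max y,\qquad \one\cdot\nabla f\ge(\varphi-b)^+,\qquad 0\le\partial_if\le2\cdot4^i(y_i-y_j)^+\quad(i<j\le K+1).
\]
The function $\varphi$ is the distance from a linear image of $y$ to the convex cone $\{(t,z):z_i\le t\text{ for all }i\}$. So $f$ is the squared distance to the $b$-neighborhood of this cone, and $\nabla f$ is Lipschitz, uniformly in $b$. By~\eqref{eq:decomp} and~\eqref{eq:local},
\[
\E[f(H')\mid\cF]\le f(H)-\eps(\varphi(H)-b)^++\E[R\mid\cF],
\]
where $R=C\sum_iu_i(G+\Xi)+C\Xi^2\ind\{\varphi(H)+C\Xi>b\}$. For every $m>0$ this implies
\[
\E[f(H')\wedge m\mid\cF]\le f(H)\wedge m-\eps(\varphi(H)-b)^+\ind\{f(H)\le m\}+\E[R\mid\cF].
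\]
Take expectations, let $m\to\infty$, and put $b=r/\eps$. By~\eqref{eq:small},
\[
\E(\varphi(Y^\eps)-r)^+\le C\,\E[\Xi^2;\varphi(Y^\eps)+C\eps\Xi>r]+o(1).
\]
The case $r=0$ bounds $\E\varphi(Y^\eps)$. Letting $r\to\infty$ then gives the claim.
\end{proof}

\subsection{Identification of the limit}\label{sec:ident}

\begin{proof}[Proof of Theorem~\ref{th:general} (c.o.c.\ mechanism)]
Take any sequence $\eps\to0$. By Lemma~\ref{lem:tight} and Proposition~\ref{prop:rho}, we can pass to a subsequence along which $Y^\eps$ converges in law to some $\pi$, and
\[
\eps^{-1}\E[u_i;Y^\eps\in\cdot\,]\to\nu_i^+,\qquad \eps^{-1}\E[d_i;Y^\eps\in\cdot\,]\to\nu_i^-
\]
vaguely, with finite limits. By~\eqref{eq:G}, \eqref{eq:local} and~\eqref{eq:small}, all these measures are concentrated on $\cK$, and
\begin{equation}\label{eq:supp}
\operatorname{supp}\nu_i^+\subseteq\bigcup_{j:\,i\to j}\{y_i=y_j\},\qquad
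\operatorname{supp}\nu_j^-\subseteq\bigcup_{i:\,i\to j}\{y_i=y_j\}.
\end{equation}
Lemma~\ref{lem:occ} gives $\pi(|y_i-y_j|<r)\le Cr$ for $i\to j$, so $\pi(\partial\cK)=0$. Let $\nu$ be the vector measure with components $\nu_i^+-\nu_i^-$.

\medskip\noindent\emph{Step 1: The limiting stationary equation.}
Let $\Sigma_i$ be the shape of $W$ on $\cC_i$, and let $\phi\ge0$ be bounded and Lipschitz. The measures $\E[\phi(Y^\eps);\Sigma_i\in\cdot\,]$ are tight by Proposition~\ref{prop:ssc}. In one step, $Y^\eps$ moves by $O(\eps\Xi)$, and $\Sigma_i$ moves as in the free system with probability tending to $1$. By stationarity and the Feller property, every limit of these measures is invariant for the free shape chain. Its mass is $\int\phi\,d\pi$. Lemma~\ref{lem:var} therefore gives
\[
\E[\phi(Y^\eps)s_i(\Sigma_i)]\to(1+\sigma_i^2)\int\phi\,d\pi .
\]
By linearity and approximation, this holds for all continuous $\phi$ with compact support. Since $\delta_i\delta_j=0$ for $i\ne j$,
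\[
\E[\xi_i\xi_j\mid\cF]=s_i(\Sigma_i)\ind\{i=j\}-1+(1+\eps)^2c_a^2 .
\]
Also $u-d\to0$ in $L^2$, by~\eqref{eq:small}. For $f\in C_c^2(\R^K)$, expand the identity $\eps^{-2}\E[f(\eps H')-f(\eps H)]=0$ to second order. The remainder tends to $0$, because $\nabla^2f$ is uniformly continuous and $\E\Xi^2<\infty$. By~\eqref{eq:decomp} we obtain
\begin{equation}\label{eq:bar}
\int\cL f\,d\pi+\int\nabla f\cdot d\nu=0 .
\end{equation}

\medskip\noindent\emph{Step 2: The measure $\nu$ vanishes at the corners.}
Call a pair $i\to j$ \emph{active} at $y$ if $y_i=y_j$. Let $I$ be a set of at least two pairs, and let $\cK_I$ be the set of points of $\cK$ whose active pairs are exactly those in $I$. The subspace $V$ on which the pairs in $I$ are active has codimension $k\ge2$. Choose a linear map $\Pi:\R^K\to\R^k$ with kernel $V$ such that $\Pi\Gamma\Pi^\top$ is the identity. Let $\chi\ge0$ be smooth with compact support.

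First take $f=\chi\sqrt{|\Pi y|^2+r^2}$ with $0<r\le1$. Then $|\nabla f|\le C$ and
\[
\cL f\ge\frac{(k-1)\chi}{2\sqrt{|\Pi y|^2+r^2}}-C .
\]
Letting $r\to0$ in~\eqref{eq:bar} shows that $1/|\Pi y|$ is locally $\pi$-integrable. Hence the part of $\{|\Pi y|\le r\}$ in any fixed compact set has $\pi$-measure $o(r)$.

Next take $f=r\chi(y)g(\Pi y/r)$, where $g$ is smooth and supported in the unit ball. Then $|\cL f|\le(C/r)\ind\{|\Pi y|\le r\}$ on the support of $\chi$, so $\int\cL f\,d\pi\to0$. The gradient converges boundedly to $\chi\ind_V\Pi^\top\nabla g(0)$. Since $\chi$ and $\nabla g(0)$ are arbitrary, \eqref{eq:bar} shows that the measure $\Pi\nu$ vanishes on $V$.

Let $z$ be the $\nu$-measure of a Borel subset of $\cK_I$, and put $z_{K+1}=0$. We have shown that $z\in V$. So $z$ is constant on each connected part of the graph on $\{1,\dots,K+1\}$ with edge set $I$. By~\eqref{eq:supp}, $z\ge0$ at the smallest index of such a part, and $z\le0$ at the largest. Hence $z=0$.

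\medskip\noindent\emph{Step 3: The direction of $\nu$ on a facet.}
If exactly one pair $i\to j$ is active at a point of $\cK$, then this pair is a cover. On the set of such points, $\nu=\nu_i^+\boldsymbol e_i-\nu_j^-\boldsymbol e_j$ by~\eqref{eq:supp}, where the second term is absent if $j=K+1$. For $j\le K$ we show that on this set $\nu_j^-=\theta_{ij}\nu_i^+$, with a constant that does not depend on the subsequence. In this case $K\ge2$, so Assumption~\ref{as:nd} holds.

Let $\phi\ge0$ be smooth, with compact support on which no other pair is active. If $\phi(Y^\eps)>0$, then any contact event other than $\cE_{ij}$ requires $2G+\Xi\ge c/\eps$, for some $c>0$. By uniform integrability,
\begin{equation}\label{eq:other}
\E[\Xi;\ 2G+\Xi\ge c/\eps]=o(\eps).
\end{equation}
In the absence of other contacts, the shape $\Sigma$ of $W$ on $\cC_i\cup\cC_j$ moves as in the subsystem
\[
\mathcal P=\big(\cC_i\cup\cC_j\,\big|\,\cC_j^{\uparrow}\setminus(\cC_i\cup\cC_j)\big).
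\]
Because $(i,j)$ is a cover, $\mathcal P$ is connected and keeps exactly the jobs with home $i$ or $j$. Let $P$ be the transition kernel of its shape chain.

The measures $m^\eps=\eps^{-1}\E[\phi(Y^\eps);\Sigma\in\cdot\,]$ are locally bounded by Lemma~\ref{lem:occ}. Let $m$ be a vague limit along a further subsequence. For continuous $g\ge0$ with compact support, stationarity gives $\E[\phi(\eps H')g(\Sigma')]=\E[\phi(\eps H)g(\Sigma)]$. Replacing $\phi(\eps H')$ by $\phi(\eps H)$ costs at most
\[
C\eps\,\E[\Xi;|D_{ij}|\le C+\Xi]=O(\eps^2).
\]
With~\eqref{eq:other} we get $m^\eps(Pg)=m^\eps(g)+o(1)$, and hence $m(Pg)\le m(g)$. Thus $m$ is subinvariant for $P$.

Suppose that $m\ne0$. We claim that $P$ is recurrent. Consider the open set of shapes
\[
\mathcal D=\Big\{v:\min_{\cC_i}v<\max_{\cC_j}v+1\Big\}.
\]
If $\Sigma\in\mathcal D$, then $\cE_{ij}$ occurs. So $m(\mathcal D)<\infty$ by Lemmas~\ref{lem:occ} and~\ref{lem:remote}. A step of $\mathcal P$ that differs from a step of the two free systems sets a coordinate in $\cC_i$ to the completion time of a job with home $j$. Such a step ends in $\mathcal D$. Until the chain enters $\mathcal D$, the difference $h_i-h_j$ is therefore positive and evolves as in the free systems. There it is a martingale with increments bounded by $\Xi_k$ and conditional variances at least $2$. By the martingale functional central limit theorem~\cite{HH80}, on the clock given by the cumulative conditional variance, it is almost surely unbounded below. Hence $\mathcal D$ is reached almost surely from every state.

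The restriction of $m$ to $\mathcal D$ is thus a finite non-zero subinvariant measure for the chain observed on $\mathcal D$, and so it is invariant for that chain. By Poincar\'e's recurrence theorem, from some starting point a bounded set is visited infinitely often with positive probability. Bounded sets are small by Lemma~\ref{lem:memory}, and a transient $\psi$-irreducible chain visits a small set only finitely often~\cite[Chapter~8]{MT}. This proves the claim.

A recurrent $\psi$-irreducible chain has a unique $\sigma$-finite subinvariant measure $m_0$, up to a constant factor~\cite[Section~10.4]{MT}. So $m$ is a multiple of $m_0$. Define
\[
\bar u(v)=\E h_i(F^{\mathcal P}(v))-h_i(v)-1,\qquad \bar d(v)=h_j(v)+1-\E h_j(F^{\mathcal P}(v)).
\]
These functions are bounded and continuous. They are strictly positive, as in the proof of Lemma~\ref{lem:compare}. By~\eqref{eq:other},
\[
\eps^{-1}\E[\phi(Y^\eps)u_i]=m^\eps(\bar u)+o(1),\qquad \eps^{-1}\E[\phi(Y^\eps)d_j]=m^\eps(\bar d)+o(1).
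\]
Both $\bar u(\Sigma)$ and $\bar d(\Sigma)$ are at most $\E[\Xi\ind_{\cE_{ij}}\mid\cF]$. By Lemma~\ref{lem:remote}, shapes with span above $2r$ thus contribute at most $C\kappa(r)$ to these integrals. Hence $\nu_i^+(\phi)=m(\bar u)$ and $\nu_j^-(\phi)=m(\bar d)$. It follows that $\nu_j^-(\phi)=\theta_{ij}\nu_i^+(\phi)$, where
\begin{equation}\label{eq:theta}
\theta_{ij}=\frac{m_0(\bar d)}{m_0(\bar u)}\in(0,\infty).
\end{equation}
If $m=0$, both sides vanish. (If this happened for every $\phi$ and every subsequence, any positive $\theta_{ij}$ would do.)

\medskip\noindent\emph{Step 4: Uniqueness of the limit.}
We verify (a) and (b) of Proposition~\ref{prop:srbm}. Let $I$ be a set of covers, and let $\alpha_e,\alpha_e'>0$ be given for $e\in I$. It suffices to find weights $a_e>0$ such that
\[
z=\sum_{e=(i,j)\in I}a_e(\boldsymbol e_i-\alpha_e\boldsymbol e_j)
\]
satisfies $z_i>\alpha_e'z_j$ for all $e=(i,j)\in I$. Fix $M>\max\{1,\max_e\alpha'_e\}$, and go through $i=1,\dots,K$. If $i$ is the first entry of some pairs in $I$, choose their weights so that $z_i=M^{-i}$. This is possible because the weights chosen earlier contribute non-positively to $z_i$. All other coordinates of $z$ are non-positive, so the required inequalities hold.

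By Steps 2 and 3, $\nu$ is a sum of terms $\boldsymbol r_{ij}\nu_{ij}$, with $\nu_{ij}$ a non-negative measure on $\cK_{ij}$. By~\eqref{eq:bar} and Proposition~\ref{prop:srbm}, $\pi$ is the unique stationary distribution of the SRBM. Hence $Y^\eps\xrightarrow{d}Y$ as $\eps\to0$.

\medskip\noindent\emph{Step 5: Delays and numbers of jobs.}
A type-$S$ job waits $\min_SW$, and its sojourn time exceeds this by at most $\Xi$. By~\eqref{eq:G}, $|\min_SW-H_{\iota(S)}|\le2G$. This gives the limits for the delays.

By the Palm inversion formula, the state at an arbitrary time is distributed as the state at a uniform point $t\in[t_0,t_1]$ under the measure $A_0\,d\Pp$. This change of measure preserves the law of $H$, and it preserves convergence to zero in probability. The workloads at time $t$ are within $G+\Xi$ of the corresponding $H_i$. It remains to show that $\eps Q_S(t)-p_SY^\eps_{\iota(S)}\to0$ in probability.

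The sequence $t_k+\min_SW_k$ is non-decreasing in $k$. Let $M_S$ be the number of $k<0$ for which it exceeds $t$. At most $N$ jobs are in service. So $Q_S(t)$ differs by at most $N+1$ from the number of type-$S$ jobs among jobs $-M_S,\dots,-1$. For fixed $x>0$ and $k=\lceil x/\eps\rceil$, we have
\[
M_S\ge k\iff \min_SW_{-k}>t-t_{-k}.
\]
Here $\eps(t-t_{-k})\to x$ in probability. By~\eqref{eq:decomp} and Proposition~\ref{prop:rho}, the change in $H$ over $k$ steps has mean absolute value $O(\sqrt k+k\eps)=o(1/\eps)$. Hence $\eps\min_SW_{-k}-Y^\eps_{\iota(S)}\to0$ in probability. Using a finite grid of values $x$ and tightness of $Y^\eps$, we obtain $\eps M_S-Y^\eps_{\iota(S)}\to0$ in probability. The strong law of large numbers for the types $S_{-1},S_{-2},\dots$ now gives the claim.

The means of the workloads and delays converge by Proposition~\ref{prop:ssc} and Lemma~\ref{lem:tight}. The means of the $Q_S$ then converge by Little's law.
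\end{proof}

\section{Outlook}\label{sec:outlook}

For c.o.c.\ with several bottlenecks, the case in which Assumption~\ref{as:nd} fails remains open. It includes identical replicas. The example in Section~\ref{sec:results} shows that the limiting workloads then need not have convex support, so a different description is required. Under c.o.c., the constants $\lambda^*$, $\sigma_i^2$ and $\theta_{ij}$ are characterized through saturated systems, and computable bounds for them would be useful.

We have kept the type fractions fixed as $\lambda\uparrow\lambda^*$, and we have excluded deterministic interarrival times so that $\Gamma$ is non-singular. We have not treated higher moments or the unscaled non-critical queues, for which~\cite{CBL20} has results in the Markovian case.

\appendix

\section{Proof of Theorem~\ref{th:general} for the c.o.s.\ mechanism}\label{app:cos}

The c.o.s.\ maps are not monotone, but the work brought by a job does not depend on the state. We may therefore use the linear functions
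\[
h_i(w)=\frac{1}{\mu(\cC_i)}\sum_{n\in\cC_i}\mu_nw_n .
\]

\emph{State space collapse.} By Definition~\ref{def:comp}, $b(\cC_i|U_{i-1})\ge\mu(\cC_i)$ for $i\le K$. The left sides sum to $b(U_K|\emptyset)\le\mu(U_K)$, so equality holds for each $i$. Furthermore, $b(T|U_{j-1})<\mu(T)$ for every non-empty $T\subsetneq\cC_j$ if $j\le K$, and for every non-empty $T\subseteq\cC_j$ if $j=K+1$. For $w\ge0$ put
\[
\Phi(w)=\sum_n\mu_nw_n-\sum_Sp_S\beta_S\min_Sw .
\]
With $T_{j,t}=\{n\in\cC_j:w_n>t\}$ and $b(\emptyset|U)=0$, we can write
\[
\Phi(w)=\sum_{j=1}^{K+1}\int_0^\infty\big[\mu(T_{j,t})-b(T_{j,t}|U_{j-1})\big]dt
+\sum_Sp_S\beta_S\Big[\min_{S\cap\cC_{\iota(S)}}w-\min_Sw\Big].
\]
All terms are non-negative. They all vanish exactly on the cone $\hat\cK=\{(y_{\iota(n)})_n:y\in\cK\}$. Let $R(w)$ be the distance from $w$ to $\hat\cK$ for the inner product $\langle w,z\rangle=\sum_n\mu_nw_nz_n$. Since $\Phi$ is a maximum of finitely many linear functions, Hoffman's error bound for linear inequalities~\cite{Hoffman52} gives $\Phi\ge cR$ on $\R_+^N$, for some $c>0$.

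Let $z$ be the point of $\hat\cK$ nearest to $W$. If the job is assigned to server $n$, then
\[
\langle W-z,F(W)-W\rangle=X(W_n-z_n)\le X\Big(\min_SW-\min_Sz\Big).
\]
Taking the positive part in~\eqref{eq:rec} does not increase the distance to $z\ge0$. Since $\Phi(z)=0$,
\begin{equation}\label{eq:cosdrift}
\E[\|W'-z\|^2\mid\cF]\le\|W-z\|^2-2\Phi(W)-2\eps\langle W-z,\one\rangle+C .
\end{equation}
Write $R=R(W)$ and $R'=R(W')$. For small $\eps$ we get $\E[R'^2\mid\cF]\le R^2-cR+C$. As $R'-R\le(R'^2-R^2)/(2R)$, the drift of $R$ is at most $-c/4$ when $R$ is large. Also $|R'-R|\le C\Xi$. Let $G$ be a sufficiently large multiple of $R$. Then~\eqref{eq:G} holds. Moreover, Lemma~\ref{lem:drift} shows as in Proposition~\ref{prop:ssc} that $G$ is uniformly integrable for small $\eps$.

\emph{Interaction.} Put $\delta_i=X\ind\{\iota(S)=i\}/\mu(\cC_i)$, which has mean $1$ and second moment $1+\sigma_i^2$. The matrix $\Gamma$ is positive definite by the argument in Lemma~\ref{lem:var}. Define $u_i$ and $d_i$ by the formulas of Section~\ref{sec:interaction}. Then~\eqref{eq:decomp}, \eqref{eq:local} and Lemma~\ref{lem:occ} hold with the same proofs. A job that is served outside its home $j$ is served in a component $i<j$. Hence
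\[
\mu(\cC_j)d_j\le\sum_{i<j}\mu(\cC_i)u_i .
\]
Together with $\E u_j=\eps+\E d_j$, this gives $\rho=O(\eps)$ by induction. The limits~\eqref{eq:small} and Lemma~\ref{lem:tight} follow as before.

\emph{Identification.} Step 1 of Section~\ref{sec:ident} needs no averaging, since $\E[\delta_i^2\mid\cF]$ is constant. In Step 3, if no contact event other than $\cE_{ij}$ occurs, then $\mu(\cC_j)d_j=\mu(\cC_i)u_i$. So~\eqref{eq:other} gives $\theta_{ij}=\mu(\cC_i)/\mu(\cC_j)$ directly. Steps 2, 4 and 5 are unchanged. \qed

\medskip
Inequality~\eqref{eq:cosdrift} also holds with $z=0$. It then shows that for every $\eps>0$, the norm $\|W\|$ has negative drift outside a bounded set. If $A$ is unbounded, the empty system is therefore reached in finite mean time. In that case a stationary regime exists, for instance under uniform or longest-idle-server tie-breaking.

\section{Proofs of Corollaries~\ref{cor:explicit} and~\ref{cor:sym}}\label{app:cor}

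\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Consider c.o.s., and let $\beta$ be the mean size. By Appendix~\ref{app:cos}, $\mu(\cC_i)=q_i\beta$. Hence $1+\sigma_i^2=(1+c_s^2)/q_i$ and $\theta_{ij}=q_i/q_j$. Since $c_a^2=1$, we get $\Gamma=(1+c_s^2)\operatorname{diag}(1/q_i)$, and $\boldsymbol r_{ij}$ is a positive multiple of $\Gamma\boldsymbol n_{ij}$. The function $\varrho$ in~\eqref{eq:gibbs} satisfies $\varrho\,\cL f=\frac12\operatorname{div}(\varrho\,\Gamma\nabla f)$. By the divergence theorem,
\[
\int_\cK\varrho\,\cL f=-\frac12\sum_{(i,j)}\int_{\cK_{ij}}\varrho\,\frac{\Gamma\boldsymbol n_{ij}\cdot\nabla f}{|\boldsymbol n_{ij}|}\le0
\]
for every test function in Proposition~\ref{prop:srbm}. So $\varrho$ is proportional to the stationary density.

Now consider c.o.c.\ with independent exponential run times, in a subsystem $(T|U)$. The completion time $\tau$ of a job of type $S$ has cumulative hazard function $t\mapsto\sum_{n\in S\cap T}\mu_n(t-v_n)^+$. The job raises $\sum_{n\in T}\mu_nv_n$ by the value of this function at $\tau$, which is a unit exponential variable for every $v$. The $\mu$-weighted average of the coordinates therefore has constant drift $b(T|U)/\mu(T)$, where $\beta_S=1$.

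With~\eqref{eq:monorate}, this shows that $\og(T|U)$ is at least the right side of~\eqref{eq:gammacos}. A minimal $T'\subseteq T$ with $\og(T'|U)=\og(T|U)$ is pooled by Lemma~\ref{lem:pool}, so~\eqref{eq:rate} gives equality. The components are thus those of c.o.s.\ with unit exponential sizes. We may take the weighted averages as the harmonic functions $h_i$. Then $\mu(\cC_i)=q_i$, $s_i=2/q_i$ and $\mu(\cC_j)\bar d=\mu(\cC_i)\bar u$. Hence $\Gamma$ and the $\theta_{ij}$ also agree with those of c.o.s., and so does the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
A permutation in the group maps stationary regimes to stationary regimes. By Theorem~\ref{th:general}, the variables $Y_{\iota(n)}$, $n\in\cN$, therefore all have the same law. But $Y$ lies in the interior of $\cK$, so $Y_i>Y_j$ almost surely whenever $i\to j$. It follows that $\cC_{K+1}$ is empty and that no type meets two components. Since the compatibility graph is connected, $K=1$ and $\cC_1=\cN$.
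\end{proof}

\end{document}
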